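\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\til}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The spectrum of the random walk on cusps]{The spectrum of the random walk on surfaces with hyperbolic cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for small $h$, the spectrum of the operator that averages over geodesic balls of radius $h$ on a finite volume surface with hyperbolic cusps. There is no spectrum below the essential spectrum. Above it there are finitely many eigenvalues. Their number grows like $|\log h|$, and they are given up to $O(h^4)$ by a quantization rule involving the scattering matrix. In particular the spectral gap is equivalent to $\min(\lambda_1,1/4)h^2/8$, where $\lambda_1$ is the first non-zero eigenvalue of the Laplacian.
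\end{abstract}
\maketitle

\section{Introduction}

This paper is about the spectrum of the random walk with small step on a surface with cusps. The walk of step $h>0$ on a Riemannian manifold $(M,g)$ jumps from $m$ to a point drawn uniformly from the geodesic ball $B_h(m)$. Its transition operator
\[K_hf(m)=\frac1{|B_h(m)|}\int_{B_h(m)}f\,dv_g\]
is self-adjoint for the stationary measure $d\nu_h$, which is proportional to $|B_h(m)|dv_g$. The speed of convergence to equilibrium is governed by the spectral gap $g(h)={\rm dist}(\Spec(K_h)\setminus\{1\},1)$. On a closed manifold of dimension $d$, Lebeau and Michel \cite{LM} proved that the low eigenvalues and the resolvent of $2(d+2)h^{-2}(1-K_h)$ converge to those of the non-negative Laplacian $\Delta$, with error $O(h^2)$. Burago, Ivanov and Kurylev \cite{BIK1,BIK2} developed a variational approach to such operators. Walks on Euclidean space with a density, where essential spectrum can appear, were analysed by Guillarmou and Michel \cite{GM}.

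Surfaces with cusps were studied by Christianson, Guillarmou and Michel. They proved \cite[Theorem 1.1]{CGM} that for small $h$ the essential spectrum of $K_h$ is
\begin{equation}\label{ess}
I_h=\Big[A\frac h{\sinh h},\frac h{\sinh h}\Big],\qquad A=\min_{\xi\in\rr}\sinc\xi,\qquad \sinc\xi=\frac{\sin\xi}\xi,
\end{equation}
that $\Spec(K_h)\subset(-1+\delta,1]$ for some $\delta>0$, and that for some $c>0$
\begin{equation}\label{old}
ch^2\leq g(h)\leq\min\Big(\frac{(\lambda_1+o(1))h^2}8,\,1-\frac h{\sinh h}\Big).
\end{equation}
They also showed that each eigenvalue of $\Delta$ below $4/3$ produces an eigenvalue of $K_h$. They pointed out that their method does not localize the discrete spectrum of $K_h$ in terms of $\Delta$, because the balls wrap around the cusps. We obtain such a localization, together with the asymptotics of $g(h)$ and the exact bottom of the spectrum.

We now fix the setting. The surface $M$ is complete and connected. It is the union of a compact surface with boundary $M_0$, on which the metric is arbitrary, and of $N\geq1$ cusps
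\[E_j=[t_0,\infty)_t\times(\rr/\zz)_y,\qquad g=dt^2+e^{-2t}dy^2.\]
Any cusp takes this form after translating $t$ and rescaling $y$. In $E_j$ we write $u=u_j(t)+u_\perp$, where $u_j=\int_0^1u\,dy$ is the \emph{constant term} of $u$. A \emph{generalized eigenfunction} is a solution of $\Delta u=\lambda u$ on $M$ with $u_\perp\in L^2$ in every cusp. It is a \emph{cusp form} if all its constant terms vanish, and $\lambda$ is called \emph{cuspidal} if it is the eigenvalue of a non-zero cusp form.

We use the following classical facts, see \cite{Mu} or the summary in \cite[Section 1]{LS}. The essential spectrum of $\Delta$ is $[1/4,\infty)$. The $L^2$ eigenvalues $0=\lambda_0<\lambda_1\leq\cdots$ have no finite accumulation point, and we put $\lambda_j=\infty$ when the list is exhausted. An $L^2$ eigenfunction with eigenvalue $\geq1/4$ is a cusp form. The scattering matrix $\Phi(\frac12+ik)$ is a unitary $N\times N$ matrix, real analytic in $k\in\rr$, with $\Phi(\frac12)^2={\rm Id}$. For $k>0$ and $\alpha\in\cc^N$ there is a generalized eigenfunction (an Eisenstein function) with eigenvalue $\frac14+k^2$ and constant terms
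\begin{equation}\label{eis}
e^{t/2}\big(\alpha_je^{ikt}+(\Phi(\tfrac12+ik)\alpha)_je^{-ikt}\big).
\end{equation}

It is convenient to work with the operator $P_h$ below, whose essential spectrum starts at $\Theta_h$:
\[P_h=\frac8{h^2}(1-K_h),\qquad \Theta_h=\frac8{h^2}\Big(1-\frac h{\sinh h}\Big)=\frac43-\frac7{45}h^2+O(h^4).\]

\begin{theorem}\label{main}
The following statements hold for all sufficiently small $h$.
\begin{enumerate}
\item[i)] The spectrum of $K_h$ on $L^2(M,d\nu_h)$ consists of $I_h$ and of finitely many eigenvalues in $(h/\sinh h,1]$. In particular $\min\Spec(K_h)=Ah/\sinh h$.
\item[ii)] The number $\mc N_h(\lambda)$ of eigenvalues of $P_h$ in $[0,\lambda)$, counted with multiplicity, satisfies
\[\mc N_h(\lambda)=\frac N\pi\sqrt{(\lambda-1/4)_+}\;|\log h|+O(1)\]
uniformly for $0\leq\lambda\leq\Theta_h$. Thus $K_h$ has $\frac N\pi\sqrt{13/12}\,|\log h|+O(1)$ discrete eigenvalues.
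\item[iii)] The spectral gap is
\[g(h)=\frac{h^2}8\Big(\min\big(\lambda_1,\tfrac14\big)+\varepsilon(h)\Big),\]
where, with a constant $\gamma_1>0$ given by \eqref{gamma},
\[\varepsilon(h)=\begin{cases}
\gamma_1h^{2\kappa_1}+O(h^{4\kappa_1}|\log h|)&\text{if }\lambda_1=\frac14-\kappa_1^2<\frac14\text{ is not cuspidal},\\
O(h^2)&\text{if }\lambda_1\leq\frac14\text{ is cuspidal},\\
\pi^2|\log h|^{-2}+O(|\log h|^{-3})&\text{if }\lambda_1>\frac14\text{ and }\Phi(\frac12)=-{\rm Id},\\
\frac14\pi^2|\log h|^{-2}+O(|\log h|^{-3})&\text{if }\lambda_1>\frac14\text{ and }\Phi(\frac12)\neq-{\rm Id}.
\end{cases}\]
\end{enumerate}
\end{theorem}

So $g(h)\sim h^2/32$ whenever $\lambda_1\geq1/4$, and the upper bound in \eqref{old} is not sharp when $\lambda_1>1/4$. The eigenvalues of $P_h$ become dense in $[1/4,4/3]$, so they cannot be described by the eigenvalues of $\Delta$ alone. The reason is that the balls begin to overlap themselves at the height
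\[L=-\log(2\sinh h)=|\log h|+O(1).\]
Beyond this height the walk is pushed back more strongly, and waves of energy less than $4/3$ are reflected. The reflection is described by a universal differential equation in the variable $s=t-L$. Put $r=\min(1,e^{-s})$ and
\begin{equation}\label{aw}
w(s)=\frac4\pi\int_0^r(1-z^2)^{1/2}dz,\qquad a(s)=\frac{16}{3\pi}\int_0^r(1-z^2)^{3/2}dz,
\end{equation}
so that $a=w=1$ for $s\leq0$. For $\lambda<4/3$ the equation
\begin{equation}\label{ode}
-(ae^{-s}\psi')'=\lambda we^{-s}\psi,\qquad s\in\rr,
\end{equation}
has, up to a factor, a unique solution $\psi_\lambda$ in $L^2((0,\infty),we^{-s}ds)$. For $\lambda=\frac14+k^2$ with $0<k<\sqrt{13/12}$, we define the phase $\vartheta(k)$ modulo $\pi$ by
\begin{equation}\label{phase}
\psi_\lambda(s)={\rm const}\cdot e^{s/2}\sin(\vartheta(k)-ks)\qquad\text{for }s\leq0.
\end{equation}

Let $\mc S_h(\lambda)$ be the space of generalized eigenfunctions with eigenvalue $\lambda$ whose constant terms are, for $t\leq L$, multiples of $\psi_\lambda(t-L)$. Let $\Lambda_0\leq\Lambda_1\leq\cdots$ be the numbers $\lambda\in[0,4/3)$, each repeated $\dim\mc S_h(\lambda)$ times. If this list is finite we continue it with $4/3$. Finally, $\mu_0(T)\leq\mu_1(T)\leq\cdots$ denote the min-max values of a self-adjoint operator $T$, that is, its eigenvalues below the essential spectrum followed by the bottom of the essential spectrum.

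\begin{theorem}\label{loc}
There is $C>0$ such that, for all sufficiently small $h$,
\begin{equation}\label{close}
|\mu_j(P_h)-\Lambda_j|\leq Ch^2\qquad\text{for all }j\geq0.
\end{equation}
Moreover the $\Lambda_j$ in $[0,4/3)$ are, with multiplicity, the following.
\begin{enumerate}
\item[a)] $\Lambda_0=0$ and, for each eigenvalue $\lambda_j=\frac14-\kappa_j^2\in(0,\frac14)$, one number
\[\Lambda_j=\lambda_j+\gamma_jh^{2\kappa_j}+O(h^{4\kappa_j}|\log h|),\]
where $\gamma_j\geq0$ is given by \eqref{gamma}.
\item[b)] The $L^2$ eigenvalues of $\Delta$ in $[\frac14,\frac43)$.
\item[c)] The numbers $\frac14+k^2$, $0<k<\sqrt{13/12}$, such that
\begin{equation}\label{quant}
\det\Big(\Phi(\tfrac12+ik)+e^{2i(kL+\vartheta(k))}{\rm Id}\Big)=0,
\end{equation}
each counted with the dimension of the kernel of this matrix.
\end{enumerate}
\end{theorem}

The error in \eqref{close} is the same as in the compact case \cite{LM}. It cannot be improved, as one sees by letting $j\to\infty$. Our results concern small $h$ and dimension two, and say nothing about the spectral type inside $I_h$.

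The only result of \cite{CGM} that we use is \eqref{ess}. Several tools come from elsewhere. The model operator of Section \ref{S:model} is a variant of the pseudo-Laplacians of Lax--Phillips \cite{LP} and Colin de Verdi\`ere \cite{CdV}, in which the constant terms are cut off at a given height. The use of the geodesic flow in Lemma \ref{consist} and the smoothing in Lemma \ref{smooth} follow \cite{BIK1}. A logarithmic accumulation of eigenvalues similar to ii) is well known for degenerating hyperbolic surfaces, see Ji--Zworski \cite{JZ}.

The plan is as follows. Section \ref{S:balls} gives an exact formula which writes $K_h$, on functions of $t$ in a cusp, as a superposition of convolutions on the line. In Section \ref{S:edges} we deduce a Hardy inequality at both ends of $I_h$ and find the bottom of the spectrum. In Section \ref{S:model} we approximate $P_h$ by a model operator in the norm resolvent sense. Section \ref{S:scat} computes the spectrum of the model and proves Theorem \ref{loc}. Section \ref{S:end} completes the proof of Theorem \ref{main}.

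\section{Geometry of balls and an exact formula in the cusp}\label{S:balls}

\subsection{Notation}
Throughout, $h$ is small and the constants $c,C>0$ are independent of $h$. We put $t=t_0$ on $M_0$. Then $t$ and $s=t-L$ are $1$-Lipschitz functions on $M$, and we regard $a(s)$ and $w(s)$ as functions on $M$. A function supported in the cusps is \emph{radial} if it does not depend on $y$.

Differentiation in \eqref{aw} gives
\begin{equation}\label{awid}
a-w=\frac4{3\pi}r(1-r^2)^{3/2},\qquad a'=-4(a-w).
\end{equation}
Also $r\leq w\leq\frac4\pi r$, $\ w\leq a\leq\frac43w$, and $|a'|+|w'|\leq Cw$.

Let $\mc H=L^2(M,w\,dv_g)$, with norm $\|\cdot\|$. Put $w_h=|B_h|/(\pi h^2)$ and
\[\|f\|_h^2=\int_M|f|^2w_h\,dv_g,\qquad
\mc B(f_1,f_2)=\frac1{\pi h^2}\iint_{d(m,m')<h}f_1(m)\overline{f_2(m')}\,dv_g\,dv_g.\]
For the norm $\|\cdot\|_h$, the quadratic form of $K_h$ is $\mc B(f,f)$ and that of $P_h$ is
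\begin{equation}\label{q}
q(f)=\frac8{h^2}\big(\|f\|_h^2-\mc B(f,f)\big)=\frac4{\pi h^4}\iint_{d(m,m')<h}|f(m)-f(m')|^2dv_g\,dv_g.
\end{equation}

\subsection{Balls in the cusp}
Let $t\geq t_0+1$, $x=e^t$, $x'=e^{t'}$ and $|\eta|\leq1/2$. By the formula for the hyperbolic distance, $(t,y)$ and $(t',y+\eta)$ are at distance less than $h$ if and only if
\begin{equation}\label{ball}
x^2+x'^2-2xx'\cosh h+\eta^2<0.
\end{equation}
The injectivity radius of $M$ is larger than $h$ on $\{s<0\}$. For $f=\sum_lf_l(t)e^{2\pi ily}$ supported in $E_j\cap\{t\geq t_0+1\}$, we get
\begin{equation}\label{modes}
\mc B(f,f)=\frac1{\pi h^2}\sum_{l\in\zz}\iint\frac{\sin(2\pi l\,\eta(t,t'))}{\pi l}f_l(t)\overline{f_l(t')}e^{-t-t'}dt\,dt'.
\end{equation}
Here the quotient means $2\eta(t,t')$ when $l=0$, and, with $T=(t'-t)/h$,
\begin{equation}\label{eta}
\begin{split}
\eta(t,t')&=\min\Big(\tfrac12,\,e^{(t+t')/2}\sqrt{2(\cosh h-\cosh hT)_+}\Big)\\
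&=\tfrac12\min\Big(1,\,(1+O(h^2))e^{(s+s')/2}\sqrt{(1-T^2)_+}\Big).
\end{split}
\end{equation}

\subsection{The operator on radial functions}
Put
\[\phi(\tau)=\frac{\sinh\tau}{\cosh^2\tau},\qquad U_h(\tau)=\frac{\sinh^2h}{\cosh^2\tau+\sinh^2h},\qquad V_h=\frac{\sinh h}h(1-U_h).\]
To a radial function $f$ supported in $E_j\cap\{t\geq t_0+1\}$ we associate
\begin{equation}\label{F}
F(p,\tau)=p^{-1}\phi(\tau)f(\log(p\cosh\tau)),\qquad 0<p<e^L,\quad\tau\in\rr.
\end{equation}
This function is odd in $\tau$. We view $t$ and $s$ as functions of $(p,\tau)$ through $e^t=p\cosh\tau$, and we write $D=-i\partial_\tau$ and
\[\lla F_1,F_2\rra=\frac2\pi\int_0^{e^L}\!\!\int_\rr F_1\overline{F_2}\,d\tau\,dp.\]

\begin{lemma}\label{exact}
For such radial functions,
\begin{gather}
\mc B(f_1,f_2)=\frac{\sinh h}h\lla\sinc(hD)F_1,F_2\rra,\qquad
\|f\|_h^2=\frac{\sinh h}h\lla V_hF,F\rra,\label{ex1}\\
\lla F,F\rra=\|f\|^2,\qquad\frac43\lla(\tanh^2\tau)F,F\rra=\int a|f|^2e^{-t}dt.\label{ex2}
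\end{gather}
Moreover $w_h=(1+O(h^2))w$ uniformly on $M$.
\end{lemma}

\begin{proof}
Write $|\eta|=p\sinh h$, so that $|\eta|<1/2$ means $p<e^L$. Condition \eqref{ball} forces $x,x'>p$. Put $x=p\cosh\tau$ and $x'=p\cosh\tau'$ with $\tau,\tau'>0$. The roots in $x'$ of the left side of \eqref{ball} are $p\cosh(\tau\pm h)$, so \eqref{ball} becomes $|\tau-h|<\tau'<\tau+h$. Since $dx/x^2=p^{-1}\phi(\tau)d\tau$,
\[\pi h^2\mc B(f_1,f_2)=2\sinh h\int_0^{e^L}\!\!\int_0^\infty F_1(p,\tau)\int_{|\tau-h|}^{\tau+h}\overline{F_2(p,\tau')}\,d\tau'\,d\tau\,dp.\]
As $F_2$ is odd, the lower limit $|\tau-h|$ may be replaced by $\tau-h$. The operator $\sinc(hD)$ is the average over $[\tau-h,\tau+h]$, so this is the first formula. The second one follows from $\|f\|_h^2=\mc B(|f|^2,1)$ and
\[\int_{\tau-h}^{\tau+h}\phi=\sech(\tau-h)-\sech(\tau+h)=\frac{2\sinh\tau\sinh h}{\cosh^2\tau+\sinh^2h}=2hV_h\phi.\]

For \eqref{ex2}, use the variables $x$ and $z=p/x=\sech\tau$ on $\{\tau>0\}$. Then $z$ ranges over $(0,r)$, $\tanh\tau=\sqrt{1-z^2}$, and $|F|^2d\tau\,dp=|f|^2\sqrt{1-z^2}\,dz\,dx/x^2$. It remains to compare with \eqref{aw}.

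Since $V_h=1+O(h^2)$, the last assertion holds on $\{t\geq t_0+1\}$. On the remaining compact set it is the usual expansion of the volume of small balls.
\end{proof}

\section{The ends of the essential spectrum}\label{S:edges}

We study the two ends of $I_h$ together, by means of the forms
\[\mc G_+(f)=\frac h{\sinh h}\|f\|_h^2-\mc B(f,f),\qquad\mc G_-(f)=\mc B(f,f)-A\frac h{\sinh h}\|f\|_h^2.\]
At a non-zero critical point of $\sinc$ one has $|\sinc\xi|=(1+\xi^2)^{-1/2}$ and $\sinc''\xi=-\sinc\xi$. Hence the minimum $A<0$ is attained at exactly two points $\pm\xi_0$, and it is non-degenerate.

\begin{lemma}\label{hardy}
There are $S\geq1$ and $c_0>0$ such that, for all $f$ supported in $\{s\geq S\}$,
\[\mc G_\pm(f)\geq c_0h^2\|\one_{\{s\leq S+2\}}f\|_h^2.\]
\end{lemma}

\begin{proof}
We may work in one cusp and treat $f_\perp$ and the constant term separately. The constants $c,C$ in this proof do not depend on $S$.

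Suppose that $f=f_\perp$. For $l\neq0$ the kernel in \eqref{modes} is bounded by $1$, and it vanishes unless $0<\eta(t,t')<1/2$. By \eqref{eta} this requires $0<1-T^2\leq2e^{-2S}$. Schur's test and the bound $w\geq e^{-t}/(2\sinh h)$ give
\[|\mc B(f,f)|\leq Ch^{-1}e^{-2S}\sum_l\int|f_l|^2e^{-2t}dt\leq Ce^{-2S}\|f\|_h^2.\]
So $\mc G_\pm(f)\geq c\|f\|_h^2$ if $S$ is large.

Suppose now that $f$ is radial. Put $m_+=1-\sinc$ and $m_-=\sinc-A$. By \eqref{ex1} and $|A|<1$,
\begin{equation}\label{Gpm}
\frac h{\sinh h}\mc G_\pm(f)\geq\lla(m_\pm(hD)-U_h)F,F\rra.
\end{equation}
Let $\beta=2\pi/\xi_0$. The zeros of $m_\pm$ are non-degenerate minima and lie in $\xi_0\zz$, and $m_\pm$ have positive limits at infinity. Therefore $m_\pm(\xi)\geq c|1-e^{-i\beta\xi}|^2$. For fixed $p$ this gives
\[\langle m_\pm(hD)F,F\rangle_{L^2(\rr)}\geq c\|\partial_hF\|^2_{L^2(\rr)},\qquad\partial_hF(\tau)=F(\tau)-F(\tau-\beta h).\]
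The function $F(p,\cdot)$ vanishes on $(-\tau_p,\tau_p)$, where $p\cosh\tau_p=e^{L+S}$, and $\tau_p\geq1$. On the interval $J_n=\tau_p+\beta h[n,n+1)$, $n\geq0$, we thus have $F(\tau)=\sum_{i=0}^n\partial_hF(\tau-i\beta h)$. By Cauchy--Schwarz, $\int_{J_n}|F|^2\leq(n+1)\|\partial_hF\|_{L^2(\rr)}^2$. On $J_n$ we also have $e^{S-s}=\cosh\tau_p/\cosh\tau\leq2e^{-n\beta h}$. Summing over $n$ and using that $F$ is odd,
\[\int_\rr e^{S-s}|F|^2d\tau\leq Ch^{-2}\|\partial_hF\|_{L^2(\rr)}^2.\]
Finally $\sech\tau\leq e^{-s}$, so $U_h\leq2h^2e^{-2S}e^{S-s}$ on the support of $F$. For $S$ large, the right side of \eqref{Gpm} is therefore at least $ch^2\lla e^{S-s}F,F\rra=ch^2\|e^{(S-s)/2}f\|^2$.
\end{proof}

We now fix $S$. If $\chi_i$ are real functions with $\sum\chi_i^2=1$, then $1-\sum\chi_i(m)\chi_i(m')=\frac12\sum(\chi_i(m)-\chi_i(m'))^2$. This gives the usual IMS localization estimate
\begin{equation}\label{ims}
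\Big|\mc B(f,f)-\sum_i\mc B(\chi_if,\chi_if)\Big|\leq\frac12\int_M\Omega|f|^2w_h\,dv_g,
\end{equation}
where $\Omega(m)=\sup_{m'\in B_h(m)}\sum_i(\chi_i(m)-\chi_i(m'))^2$.

\begin{proposition}\label{cut}
There are $C_0>0$ and a function $\chi(s)$ with $0\leq\chi\leq1$, supported in $\{s\leq S+1\}$, such that for all $f\in\mc H$
\[\mc G_\pm(f)\geq\mc G_\pm(\chi f)-C_0h^2\|\one_{\{s\geq0\}}\chi f\|_h^2.\]
\end{proposition}

\begin{proof}
Let $\theta$ be smooth and non-decreasing, equal to $0$ for $s\leq S$ and to $\pi/2$ for $s\geq S+1$. Apply \eqref{ims} to $\chi=\cos\theta(s)$ and $\til\chi=\sin\theta(s)$. Then $\Omega$ is supported in $\{S-1\leq s\leq S+2\}$, where $\Omega/2\leq h^2(\theta'^2+Ch^2)$. Since $\theta'$ vanishes wherever $\chi$ does, there is $\epsilon\in(0,\frac12)$ such that $\theta'^2\leq c_0/4$ on $\{\chi\leq\epsilon\}$. On this set $\til\chi^2\geq1/2$, and off this set $\Omega\leq Ch^2\epsilon^{-2}\chi^2$. Hence
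\[\Omega/2\leq c_0h^2\til\chi^2\one_{\{s\leq S+2\}}+C_0h^2\chi^2\one_{\{s\geq0\}}.\]
The contribution of the first term is at most $\mc G_\pm(\til\chi f)$, by Lemma \ref{hardy}.
\end{proof}

In $\{s\leq S+1\}$ the balls look like truncated discs. For $\rho>0$ and $\xi\in\rr^2$ put
\[\mc D_\rho=\{(T,z):T^2+z^2<1,\ |z|<\rho\},\qquad\Gamma_\rho(\xi)=\frac1{|\mc D_\rho|}\int_{\mc D_\rho}e^{i(\xi_1T+\xi_2z)}dT\,dz.\]
The next lemma rests on Khinchin's observation that an even unimodal density is a mixture of uniform ones.

\begin{lemma}\label{convex}
For every $\rho_0>0$ one has $\inf\{\Gamma_\rho(\xi):\rho\geq\rho_0,\ \xi\in\rr^2\}>A$.
\end{lemma}

\begin{proof}
Let $\xi\neq0$, and let $\ell(v)$ be the length of the chord of $\mc D_\rho$ on the line $\xi_1T+\xi_2z=|\xi|v$. Since $\mc D_\rho$ is convex and centrally symmetric, $\ell$ is even and concave on its support. Its superlevel sets are therefore symmetric intervals, of half-length $v(\sigma)$ for $0<\sigma<\ell(0)$, and
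\[\Gamma_\rho(\xi)=\frac1{|\mc D_\rho|}\int_0^{\ell(0)}2v(\sigma)\sinc(|\xi|v(\sigma))\,d\sigma,\qquad|\mc D_\rho|=\int_0^{\ell(0)}2v(\sigma)\,d\sigma.\]
Hence $\Gamma_\rho(\xi)\geq A$. Equality would force $v(\sigma)=\xi_0/|\xi|$ almost everywhere. Then $\ell$ would be constant on its support and $\mc D_\rho$ would be a parallelogram, which is false. The same formula gives $|\Gamma_\rho(\xi)|\leq4/(|\xi||\mc D_\rho|)$. As $\mc D_\rho=\mc D_1$ for $\rho\geq1$, the lemma follows by compactness.
\end{proof}

\begin{proposition}\label{bottom}
One has $K_h\geq Ah/\sinh h$.
\end{proposition}

\begin{proof}
By Proposition \ref{cut}, it suffices to find $c_1>0$ such that
\begin{equation}\label{strict}
\mc B(f,f)\geq(A+c_1)\|f\|_h^2\qquad\text{for }f\text{ supported in }\{s\leq S+1\}.
\end{equation}
Let $A+3c_1$ be the infimum in Lemma \ref{convex} for $\rho_0=e^{-S-2}$. Let $\delta>0$ be small and $h\leq\delta$.

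Suppose first that $f$ is supported in a ball of radius $\delta$ centered in $\{t\leq t_0+2\}$. In normal coordinates, distances and volumes are Euclidean up to factors $1+O(\delta)$. By Schur's test, $\mc B(f,f)$ differs by $O(\delta)\|f\|_h^2$ from the form of the Fourier multiplier $\Gamma_1(h\xi)$ on $L^2(\rr^2)$.

Suppose next that $f$ is supported in an annulus $\{|t-t_*|\leq\delta\}$ of a cusp, with $t_0+2\leq t_*\leq L+S+2$. Put $\rho=e^{L-t_*}\geq\rho_0$. By \eqref{eta},
\[\eta(t,t')=(1+O(\delta))\eta_*(T),\qquad\eta_*(T)=\tfrac12\min\big(1,\rho^{-1}\sqrt{(1-T^2)_+}\big).\]
Replacing $\eta$ by $\eta_*$ changes the kernel in \eqref{modes} by at most $2|\eta-\eta_*|=O(\delta)\eta_*$, uniformly in $l$. Make this replacement, and replace $e^{-t}$ and $e^{-t'}$ by $e^{-t_*}$, both in $\mc B(f,f)$ and in $\|f\|_h^2=\mc B(|f|^2,1)$. By Schur's test the errors are $O(\delta)\|f\|_h^2$, uniformly in $t_*$. The resulting operator acts on $f_l$ as the Fourier multiplier $\Gamma_\rho(h\xi,\pi l/\rho)$, as one sees by putting $z=2\rho\eta$.

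In both cases $\mc B(f,f)\geq(A+3c_1-C\delta)\|f\|_h^2$. Fix $\delta$ with $C\delta\leq c_1$. Choose a partition $\sum\chi_i^2=1$, independent of $h$, subordinate to such balls and to annuli of this width, with $\sum|\nabla\chi_i|^2$ bounded. The error in \eqref{ims} is $O(h^2)\|f\|_h^2$, and \eqref{strict} follows.
\end{proof}

\section{Approximation by a model operator}\label{S:model}

\subsection{The model}
On $\mc H^1=\{u\in\mc H:|\nabla u|\in\mc H\}$ we consider the form
\[Q(u)=\int_{M_0}|\nabla u|^2dv_g+\sum_{j=1}^N\Big(\int_{t_0}^\infty a|u_j'|^2e^{-t}dt+\int_{E_j}|\nabla(w^{1/2}u_\perp)|^2dv_g\Big).\]
By the bounds following \eqref{awid}, $\|u\|_1^2:=Q(u)+\|u\|^2$ is equivalent to $\|\nabla u\|^2+\|u\|^2$, uniformly in $h$. So $Q$ is closed, and $C_0^\infty(M)$ is a form core. Let $\mc L_h\geq0$ be the associated operator on $\mc H$. It equals $\Delta$ on $\{s<0\}$, and in the cusps
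\begin{equation}\label{Lh}
(\mc L_hu)_j=-\frac{e^t}w(ae^{-t}u_j')',\qquad(\mc L_hu)_\perp=w^{-1/2}\Delta(w^{1/2}u_\perp).
\end{equation}
Its domain is the set of $u\in\mc H^1$ for which these expressions belong to $\mc H$. We put $\|u\|_2=\|(\mc L_h+1)u\|$, so that $\|u\|\leq\|u\|_1\leq\|u\|_2$.

\begin{lemma}\label{count}
The essential spectrum of $\mc L_h$ starts at $4/3$. Let $W(s)$ be a fixed bounded real function, equal to $0$ for $s<0$ and to $1$ for large $s$. Then, for $\lambda\leq2$,
\begin{align*}
\#\{j:\mu_j(\mc L_h)<\lambda\}&\geq\tfrac N\pi L\sqrt{(\lambda-1/4)_+}-C,\\
\#\{j:\mu_j(\mc L_h+W)<\lambda\}&\leq\tfrac N\pi L\sqrt{(\lambda-1/4)_+}+C.
\end{align*}
\end{lemma}

\begin{proof}
We use Dirichlet--Neumann bracketing. Drop the matching conditions at $t=t_0$ and, for the constant terms, at $t=L$. This leaves four kinds of pieces.

The first is the Neumann Laplacian on $M_0$. The second, after the unitary map $u_\perp\mapsto w^{1/2}u_\perp$, is the Neumann Laplacian on functions in $E_j$ with zero constant term. Both are independent of $h$ and have compact resolvent. They contribute $O(1)$ eigenvalues below $2$, even after adding $W$.

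The third piece is $-\partial_t^2+\partial_t$ on $[t_0,L]$. Its Dirichlet eigenvalues are $\frac14+\pi^2n^2/(L-t_0)^2$, $n\geq1$, and its Neumann eigenvalues are these and $0$.

The fourth is the operator $-e^sw^{-1}\partial_sae^{-s}\partial_s$ on $s>0$, which is independent of $h$. As $s\to\infty$ we have $ae^{-s}\sim\frac{16}{3\pi}e^{-2s}$ and $we^{-s}\sim\frac4\pi e^{-2s}$. The infimum of $\int|\psi'|^2e^{-2s}/\int|\psi|^2e^{-2s}$ over $C_0^\infty(R,\infty)$ is $1$ for every $R$. So the essential spectrum of this piece starts at $4/3$, and at $7/3>2$ after adding $W$.

The upper bound and the first assertion follow. The lower bound comes from the Dirichlet eigenfunctions of the third piece.
\end{proof}

\subsection{Comparison of the resolvents}
Let $\til P_h$ be the operator of the form $q$ on $\mc H$. By \eqref{q} and Lemma \ref{exact},
\begin{equation}\label{tilP}
0\leq\til P_h\leq Ch^{-2},\qquad\mu_j(P_h)=(1+O(h^2))\mu_j(\til P_h)\quad\text{uniformly in }j.
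\end{equation}

\begin{lemma}\label{consist}
For all $u$ in the domain of $\mc L_h$,
\begin{equation}\label{cons}
|q(u)-Q(u)|\leq Ch^2\|u\|_2^2,\qquad\|\til P_hu\|\leq C\|u\|_2.
\end{equation}
\end{lemma}

\begin{proof}
We treat three special cases and then combine them.

\emph{Case 1: $u$ is supported in $\{s\leq-1\}$.} Here $\mc L_hu=\Delta u$. The curvature is bounded, so Bochner's formula gives $\|\nabla^2u\|\leq C\|u\|_2$. Let $X$ generate the geodesic flow on the unit tangent bundle $SM$, and denote lifts to $SM$ by bold letters. The group $e^{\sigma X}$ is unitary on $L^2(SM)$, and
\[\|X\mathbf u\|_{L^2}^2=\pi\|\nabla u\|^2,\qquad\|X^2\mathbf u\|_{L^2}\leq C\|u\|_2.\]
The injectivity radius exceeds $h$ on $\{s\leq-1/2\}$. For $f$ supported in this set, polar coordinates give
\[q(u,f)=\frac4{\pi h^4}\int_0^h\!\!\int_{SM}(e^{\sigma X}-1)\mathbf u\;\overline{(e^{\sigma X}-1)\mathbf f}\;J_\sigma\,d\sigma,\]
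where the Jacobian satisfies $J_\sigma=\sigma(1+O(\sigma^2))$ uniformly. By the spectral theorem,
\[\big|\,\|(e^{\sigma X}-1)\mathbf u\|_{L^2}^2-\sigma^2\|X\mathbf u\|_{L^2}^2\big|\leq\sigma^4\|X^2\mathbf u\|_{L^2}^2.\]
Taking $f=u$ we obtain the first estimate. For the second, write $J_\sigma=\sigma+O(\sigma^3)$. The inner integral becomes
\[\sigma\langle(2-e^{\sigma X}-e^{-\sigma X})\mathbf u,\mathbf f\rangle_{L^2}+O(\sigma^3)\|u\|\|f\|=O(\sigma^3)\|u\|_2\|f\|.\]
Since $\til P_hu$ is supported in $\{s\leq-1/2\}$, this proves $\|\til P_hu\|\leq C\|u\|_2$.

\emph{Case 2: $u$ is radial and supported in $\{s\geq-4\}$.} We work in one cusp. By \eqref{Lh}, $\mc L_hu=-\frac awu''+\frac{a-a'}wu'$, so $\|u'\|+\|u''\|\leq C\|u\|_2$. Let $F$ be associated with $u$ by \eqref{F}. We have
\[\phi''=(1-6\sech^2\tau)\phi,\qquad|\phi'\tanh\tau|\leq|\phi|,\qquad\partial_\tau t=\tanh\tau.\]
Hence $|\partial_\tau^2F|\leq Cp^{-1}|\phi|(|u|+|u'|+|u''|)$, and \eqref{ex2} gives $\lla D^2F,D^2F\rra\leq C\|u\|_2^2$. By \eqref{ex1},
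\[q(u)=\frac{\sinh h}h\lla8h^{-2}(V_h-\sinc(hD))F,F\rra.\]
Uniformly in $\tau$ and $\xi$,
\[8h^{-2}(V_h-1)=\tfrac43\phi''/\phi+O(h^2),\qquad8h^{-2}(1-\sinc h\xi)=\tfrac43\xi^2+O(h^2\xi^4).\]
The last quantity also lies in $[0,\frac43\xi^2]$. As $\til P_hu$ is radial, the polarized form of these formulas gives $\|\til P_hu\|\leq C\|u\|_2$. They also give
\[q(u)=\tfrac43\lla(D^2+\phi''/\phi)F,F\rra+O(h^2)\|u\|_2^2.\]
Integration by parts yields
\[\int_\rr\Big(|\partial_\tau F|^2+\frac{\phi''}\phi|F|^2\Big)d\tau=\int_\rr\phi^2|\partial_\tau(F/\phi)|^2d\tau=\int_\rr p^{-2}\phi^2\tanh^2\tau\,|u'|^2d\tau.\]
By \eqref{ex2} applied to $u'$, the main term of $q(u)$ is therefore $\int a|u'|^2e^{-t}dt=Q(u)$.

\emph{Case 3: $u=u_\perp$ is supported in $\{s\geq-4\}$.} The $y$-derivative in $Q$ gives $Q(u)\geq4\pi^2e^{2L-8}\|u\|^2\geq ch^{-2}\|u\|^2$. Since $Q(u)\leq\|u\|\|u\|_2$, we get $\|u\|\leq Ch^2\|u\|_2$ and $Q(u)\leq Ch^2\|u\|_2^2$. Both estimates now follow from $\|\til P_h\|\leq Ch^{-2}$.

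\emph{General case.} Let $\chi_1(s)$ be smooth, equal to $1$ for $s\leq-4$ and to $0$ for $s\geq-3$, and let $\chi_2(s)=\chi_1(s-2)$. Multiplication by $\chi_i$ is uniformly bounded for $\|\cdot\|_2$, because its commutator with $\mc L_h$ is $[\Delta,\chi_i]$. Put $v=(1-\chi_1)u=v_{\rm rad}+v_\perp$, where $v_{\rm rad}$ collects the constant terms. Then $\|v_{\rm rad}\|_2^2+\|v_\perp\|_2^2=\|v\|_2^2$, and the second estimate follows from the three cases. The form $\mc E=q-Q$ does not couple different Fourier modes in the cusps, nor functions whose supports are more than $h$ apart. Hence
\[\mc E(u)=\mc E(\chi_1u)+2\,{\rm Re}\,\mc E(\chi_1u,\chi_2v)+\mc E(v_{\rm rad})+\mc E(v_\perp).\]
The second term is bounded by Case 1 and polarization, and the others by Cases 1, 2 and 3.
\end{proof}

\begin{lemma}\label{smooth}
For every $f\in\mc H$ there is $f_1\in\mc H^1$ such that
\[\|f_1\|_1^2+h^{-2}\|f-f_1\|^2\leq C(q(f)+\|f\|^2).\]
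\end{lemma}

\begin{proof}
Let $\zeta(m,m')=(1-d(m,m')/h)_+$ and $Z(m)=\int\zeta\,dv_g(m')$. By the Bishop--Gromov inequality, $Z(m)\geq\frac12|B_{h/2}(m)|\geq c|B_h(m)|$. The function $f_1(m)=Z(m)^{-1}\int\zeta f(m')\,dv_g(m')$ is locally Lipschitz, with
\[\nabla f_1(m)=\frac1{Z(m)}\int\nabla_m\zeta\;(f(m')-f_1(m))\,dv_g(m').\]
Since $|\nabla_m\zeta|\leq1/h$, Cauchy--Schwarz gives
\[|f(m)-f_1(m)|^2+h^2|\nabla f_1(m)|^2\leq\frac C{|B_h(m)|}\int_{B_h(m)}|f(m')-f(m)|^2dv_g(m').\]
By \eqref{q}, the integral of the right side against $w_h\,dv_g$ is $Ch^2q(f)/4$.
\end{proof}

\begin{proposition}\label{resolvent}
One has
\[\|(\til P_h+1)^{-1}-(\mc L_h+1)^{-1}\|_{\mc H\to\mc H}\leq Ch^2.\]
For every fixed bounded real function $W(s)$ there is $C_W$ such that
\begin{equation}\label{mm}
|\mu_j(\til P_h+W)-\mu_j(\mc L_h+W)|\leq C_Wh^2\qquad\text{for all }j.
\end{equation}
\end{proposition}

\begin{proof}
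Put $R=(\mc L_h+1)^{-1}$, $\til R=(\til P_h+1)^{-1}$ and $Y=(\mc L_h-\til P_h)R$. By \eqref{cons}, $\|Y\|\leq C$, and the self-adjoint operator $RY$ has norm at most $Ch^2$. We have $\til R-R=\til RY=Y^*\til R$, hence
\[\til R-R=RY+Y^*\til RY.\]
It remains to show that $\|\til R^{1/2}Y\|\leq Ch$. Given $f$, take $f_1$ from Lemma \ref{smooth} and put $v=\one_{[0,h^{-2}]}(\mc L_h)f_1$. The spectral theorem gives
\[h\|v\|_2+h^{-1}\|f-v\|\leq C\|(\til P_h+1)^{1/2}f\|.\]
For any $u\in\mc H$ we deduce the required bound,
\[|\langle Yu,f\rangle|\leq\|RYu\|\|v\|_2+\|Yu\|\|f-v\|\leq Ch\|u\|\|(\til P_h+1)^{1/2}f\|.\]

To prove \eqref{mm}, add a constant to $W$ so that $W\geq0$. With $R_W=(\mc L_h+W+1)^{-1}$ and $\til R_W=(\til P_h+W+1)^{-1}$,
\[\til R_W-R_W=(1-\til R_WW)(\til R-R)(1-WR_W)=O(h^2).\]
By the min-max principle, $(\mu_j(\til P_h+W)+1)^{-1}$ and $(\mu_j(\mc L_h+W)+1)^{-1}$ differ by $O(h^2)$. This proves \eqref{mm}, since $\mu_j(\mc L_h+W)\leq4/3+\sup W$.
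\end{proof}

\section{Eigenvalues of the model and scattering theory}\label{S:scat}

\subsection{The reflection in the cusp}
In the variable $r=e^{-s}$, equation \eqref{ode} has a regular singular point at $r=0$. Its solutions behave like $e^{\omega s}$ with $\omega=1\pm\sqrt{1-3\lambda/4}$. For $\lambda<4/3$, only the minus sign gives a solution in $L^2((0,\infty),we^{-s}ds)$. This is $\psi_\lambda$. Its Frobenius series shows that it can be chosen real and analytic in $\lambda$, and that $\psi_\lambda'$ lies in the same space. When $\psi_\lambda(0)\neq0$ we put
\[b(\lambda)=\frac12-\frac{\psi_\lambda'(0)}{\psi_\lambda(0)}.\]
A constant term $e^{t/2}v(t)$ is then a multiple of $\psi_\lambda(t-L)$ for $t\leq L$ if and only if
\begin{equation}\label{robin}
v'(L)=-b(\lambda)v(L).
\end{equation}

The next lemma shows that the region where the balls overlap is repulsive.

\begin{lemma}\label{repulsive}
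Let $\lambda=\frac14-\kappa^2$ with $0\leq\kappa<\frac12$, and let $\omega=\frac12-\kappa$. If $\psi\neq0$ and $\psi,\psi'\in L^2((0,\infty),we^{-s}ds)$, then
\begin{equation}\label{rep}
\int_0^\infty(a|\psi'|^2-\lambda w|\psi|^2)e^{-s}ds>-\omega|\psi(0)|^2.
\end{equation}
Moreover $\psi_\lambda(0)\neq0$ and $b(\lambda)>\kappa$.
\end{lemma}

\begin{proof}
We have $\omega(1-\omega)=\lambda$ and $a'=-4(a-w)$. Integration by parts then shows that the difference of the two sides of \eqref{rep} is
\[\int_0^\infty\Big(a|\psi'-\omega\psi|^2+(\lambda+4\omega)(a-w)|\psi|^2\Big)e^{-s}ds.\]
This is positive, because $a>w$ for $s>0$. For $\psi=\psi_\lambda$ the left side of \eqref{rep} equals $-\psi_\lambda'(0)\psi_\lambda(0)$, which gives the last assertion.
\end{proof}

\subsection{Eigenvalues below $1/4$}
Let $\lambda=\frac14-\kappa^2\in(0,\frac14)$ be an eigenvalue of $\Delta$, with eigenspace $\mc V$, say $\lambda=\lambda_n=\dots=\lambda_{n+d-1}$ with $d=\dim\mc V$. The constant terms of $u\in\mc V$ are $\alpha_j(u)e^{(1/2-\kappa)t}$. Let $\rho_n\leq\dots\leq\rho_{n+d-1}$ be the eigenvalues of the Hermitian form $\sum_j|\alpha_j(u)|^2$ on $\mc V$, relative to the norm of $L^2(M,dv_g)$. We define
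\begin{equation}\label{gamma}
\gamma_i=2^{1+2\kappa}\kappa\,\frac{b(\lambda)-\kappa}{b(\lambda)+\kappa}\,\rho_i,\qquad n\leq i<n+d.
\end{equation}
By Lemma \ref{repulsive} these numbers are non-negative, and they are all positive if $\lambda$ is not cuspidal.

\begin{proposition}\label{small}
For all $i$,
\begin{equation}\label{lower}
\mu_i(\mc L_h)\geq\min(\lambda_i,1/4).
\end{equation}
If $\lambda_i=\frac14-\kappa_i^2\in(0,\frac14)$, then $\mu_i(\mc L_h)=\lambda_i+\gamma_ih^{2\kappa_i}+O(h^{4\kappa_i}|\log h|)$.
\end{proposition}

\begin{proof}
Let $\lambda=\frac14-\kappa^2\in(0,\frac14)$ and $\omega=\frac12-\kappa$. Given $u\in\mc H^1$, define $u^\sharp\in H^1(M)$ by replacing $u_\perp$ by $w^{1/2}u_\perp$ and, for $t>L$, replacing $u_j$ by $u_j(L)e^{\omega s}$. Since $\int_0^\infty(\omega^2-\lambda)e^{(2\omega-1)s}ds=-\omega$, inequality \eqref{rep} gives
\[\int_M(|\nabla u^\sharp|^2-\lambda|u^\sharp|^2)\,dv_g\leq Q(u)-\lambda\|u\|^2.\]
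The map $u\mapsto u^\sharp$ is therefore injective on any subspace where the right side is negative definite. So $\mu_i(\mc L_h)<\lambda$ implies $\lambda_i<\lambda$, which proves \eqref{lower}.

Now let $\lambda$ be an eigenvalue, with the notation preceding \eqref{gamma}. Put
\[\epsilon=e^{-2\kappa L}=(2\sinh h)^{2\kappa},\qquad\varrho=\frac{b(\lambda)-\kappa}{b(\lambda)+\kappa}.\]
Let $\chi(t)$ be smooth, equal to $0$ near $t_0$ and to $1$ for $t\geq t_0+1$. For $u\in\mc V$ define $\til u$ by $\til u=u$ on $M_0$, $\til u_\perp=w^{-1/2}u_\perp$, and
\[\til u_j=\alpha_j(u)e^{t/2}\big(e^{-\kappa t}-\varrho\epsilon\chi(t)e^{\kappa t}\big)\qquad\text{for }t\leq L.\]
The bracket satisfies \eqref{robin}. So $\til u_j$ has a $C^1$ continuation to $t>L$ by a multiple of $\psi_\lambda(t-L)$, and the resulting $\til u$ is in the domain of $\mc L_h$. The function $(\mc L_h-\lambda)\til u$ is radial and supported in $\{t_0\leq t\leq t_0+1\}$. In $E_j$ it equals
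\[-\varrho\epsilon\alpha_j(u)e^{t/2}(\kappa^2-\partial_t^2)(\chi e^{\kappa t}).\]
Integration by parts gives $\int e^{-\kappa t}(\kappa^2-\partial_t^2)(\chi e^{\kappa t})\,dt=-2\kappa$. Thus, for $u$ of norm $1$ in $L^2(M,dv_g)$,
\begin{equation}\label{quasi}
\begin{gathered}
\|\til u\|^2=1+O(L\epsilon),\qquad\|(\mc L_h-\lambda)\til u\|=O(\epsilon),\\
\langle(\mc L_h-\lambda)\til u,\til u\rangle=2\kappa\varrho\epsilon\sum_j|\alpha_j(u)|^2+O(\epsilon^2).
\end{gathered}
\end{equation}

It follows that $\mc L_h$ has at least $d$ eigenvalues within $O(\epsilon)$ of $\lambda$. This holds for each eigenvalue of $\Delta$ in $(0,1/4)$, and also $\mc L_h1=0$. By \eqref{lower}, $\mc L_h$ has no more eigenvalues below $1/4$ than $\Delta$. So there are exactly $d$ eigenvalues near $\lambda$, namely $\mu_i(\mc L_h)$ for $n\leq i<n+d$, and the rest of the spectrum stays at distance at least $c$ from $\lambda$.

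Let $\Pi$ be the spectral projection for these $d$ eigenvalues. Then $\|(1-\Pi)\til u\|=O(\epsilon)$, so replacing $\til u$ by $\Pi\til u$ changes the two quadratic forms in \eqref{quasi} by $O(\epsilon^2)$. The map $u\mapsto\Pi\til u$ is an isomorphism from $\mc V$ onto the range of $\Pi$. The min-max principle on this range gives $\mu_i(\mc L_h)=\lambda+2\kappa\varrho\epsilon\rho_i+O(L\epsilon^2)$, as claimed.
\end{proof}

\subsection{Proof of Theorem \ref{loc}}
For a generalized eigenfunction $u$, the non-zero Fourier modes in the cusps are $K$-Bessel functions. So $u_\perp$ and $\nabla u_\perp$ decay faster than any exponential in $t$.

Let $\lambda<4/3$ and $\mc L_hu=\lambda u$. By \eqref{Lh}, each $u_j$ is a multiple of $\psi_\lambda(t-L)$. Replace $u_\perp$ by $w^{1/2}u_\perp$, and continue $u_j|_{t\leq L}$ to $t>L$ as a solution of $-u_j''+u_j'=\lambda u_j$. The result is an element of $\mc S_h(\lambda)$, and the construction is reversible. Hence $\ker(\mc L_h-\lambda)\simeq\mc S_h(\lambda)$. By Lemma \ref{count}, $\Lambda_j=\mu_j(\mc L_h)$ for all $j$. Now \eqref{close} follows from \eqref{tilP} and \eqref{mm} with $W=0$. Proposition \ref{small} shows that the $\Lambda_j$ below $1/4$ are those listed in a).

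For $\lambda\geq1/4$ we use Green's formula. If two generalized eigenfunctions with the same real eigenvalue have constant terms $e^{t/2}v_j$ and $e^{t/2}\til v_j$, it gives
\begin{equation}\label{green}
\sum_j\big(v_j'\overline{\til v_j}-v_j\overline{\til v_j'}\big)=0.
\end{equation}

Let $\lambda=1/4$. Then $v_j=\alpha_j+\beta_jt$, and \eqref{green} reads $\langle\beta,\til\alpha\rangle=\langle\alpha,\til\beta\rangle$ in $\cc^N$. Condition \eqref{robin} reads $\alpha=-(L+1/b(\frac14))\beta$, where $b(\frac14)>0$. So the vectors $\beta$ obtained for two different values of $L$ are orthogonal, and $\beta\neq0$ is possible for at most $N$ values of $L$. For small $h$, the space $\mc S_h(1/4)$ thus consists exactly of the cusp forms with eigenvalue $1/4$.

Let $\lambda=\frac14+k^2$ with $k>0$. Subtracting an Eisenstein function from a generalized eigenfunction, we can arrange that $v_j=\beta_je^{-ikt}$. Then \eqref{green} with $\til v=v$ gives $\beta=0$. So every generalized eigenfunction is the sum of a cusp form and an Eisenstein function. By \eqref{phase}, the constant terms \eqref{eis} are multiples of $\psi_\lambda(t-L)$ for $t\leq L$ if and only if
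\[\Phi(\tfrac12+ik)\alpha=-e^{2i(kL+\vartheta(k))}\alpha.\]
This gives b) and c). \qed

\section{The number of eigenvalues and the spectral gap}\label{S:end}

\begin{proof}[Proof of Theorem \ref{main}, i) and ii)]
Let $0\leq\lambda\leq\Theta_h$. Changing $\lambda$ by $O(h^2)$ changes $L\sqrt{(\lambda-1/4)_+}$ by $O(hL)=o(1)$. The lower bound for $\mc N_h(\lambda)$ therefore follows from \eqref{close} and Lemma \ref{count}.

For the upper bound, let $\mc F$ be a finite-dimensional space spanned by eigenfunctions of $P_h$ with eigenvalues less than $\lambda$. Note that $8h^{-2}\mc G_+(f)=q(f)-\Theta_h\|f\|_h^2$. For $0\neq f\in\mc F$ and $v=\chi f$, Proposition \ref{cut} and the inequality $\|f\|_h\geq\|v\|_h$ give
\[0>q(f)-\lambda\|f\|_h^2\geq q(v)-\lambda\|v\|_h^2-8C_0\|\one_{\{s\geq0\}}v\|_h^2.\]
In particular $v\neq0$. Let $W=0$ for $s<0$, $W=-16C_0$ for $0\leq s\leq S+1$, and $W=1$ for $s>S+1$. Since $v$ is supported in $\{s\leq S+1\}$ and $w_h=(1+O(h^2))w$,
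\[\langle(\til P_h+W)v,v\rangle<(\lambda+Ch^2)\|v\|^2.\]
By the min-max principle and \eqref{mm}, $\mu_j(\mc L_h+W)<\lambda+C'h^2$ for all $j<\dim\mc F$. Lemma \ref{count} now gives
\[\dim\mc F\leq\tfrac N\pi L\sqrt{(\lambda-1/4)_+}+C.\]
This proves ii). Taking $\lambda=\Theta_h$, we see that $K_h$ has finitely many eigenvalues above $I_h$. Together with \eqref{ess} and Proposition \ref{bottom}, this proves i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, iii)]
By \eqref{close} and \eqref{lower}, $\mu_1(P_h)>0$. Hence $1$ is a simple eigenvalue of $K_h$, and
\[8h^{-2}g(h)=\mu_1(P_h)=\Lambda_1+O(h^2).\]
If $\lambda_1<1/4$ is not cuspidal, Theorem \ref{loc} a) gives the result, since $4\kappa_1<2$. If $\lambda_1\leq1/4$ is cuspidal, then $\mc S_h(\lambda_1)\neq0$, and \eqref{lower} shows that $\Lambda_1=\lambda_1$.

Finally let $\lambda_1>1/4$. We look for the smallest positive root of \eqref{quant}. By Lemma \ref{repulsive}, $b$ is analytic and positive near $1/4$. For small $k$ we may therefore take
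\[\vartheta(k)=\arctan\big(k/b(\tfrac14+k^2)\big),\]
which is analytic and vanishes at $0$. The eigenvalues of an analytic family of unitary matrices can be chosen analytic \cite[Chapter II, Theorem 1.10]{Ka}. On a fixed interval $[0,k_0]$, we write those of $-\Phi(\frac12+ik)$ as $e^{2i\varphi_\nu(k)}$, $1\leq\nu\leq N$, with $\varphi_\nu$ real analytic. We take $\varphi_\nu(0)=0$ if the corresponding eigenvalue of $\Phi(\frac12)$ is $-1$, and $\varphi_\nu(0)=\pi/2$ if it is $+1$. Then \eqref{quant} says that
\[kL+\vartheta(k)-\varphi_\nu(k)\in\pi\zz\qquad\text{for some }\nu.\]
The left side has derivative $L+O(1)$ on $[0,k_0]$, and starts from $0$ or from $-\pi/2$. Its first positive root is $\pi/(L+O(1))$ in the first case and $\pi/(2L+O(1))$ in the second. The second case occurs for some $\nu$ exactly when $\Phi(\frac12)\neq-{\rm Id}$. If $k$ is the smallest of these roots, then $\frac14+k^2<\lambda_1$ for small $h$, so Theorem \ref{loc} gives $\Lambda_1=\frac14+k^2$. Since $L=|\log h|+O(1)$, the proof is complete.
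\end{proof}

\end{document}
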